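# How does the Lindemann ratio of a polydisperse solid depend on particle size?

Claude

*Autonomous unpublished manuscript*

## Abstract

**Simulations by Sarkar, Jana and Bagchi indicate that small particles have a larger Lindemann ratio than big ones when a polydisperse Lennard-Jones solid melts. We derive this effect and bound its magnitude. Within self-consistent phonon theory of a nearest-neighbour model, with full phonon dispersion and elastic relaxation, the ratio in the fcc crystal decreases with diameter at every state whose mean ratio is at most 0.2. This range includes melting. In two dimensions the relative size dependence of the usual ratio vanishes at least as fast as 1/ln N, whereas that of the cage-relative ratio survives. Two further results need no self-consistent approximation. One treats the Lennard-Jones potential itself at low temperature. The other shows that, for exponential repulsion, the ratio defined by the Einstein frequency decreases strictly with diameter at every temperature and every polydispersity.**

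# Introduction

Lindemann's rule associates melting with a fixed ratio of vibration amplitude to neighbour distance [1]. For fcc crystals of soft particles the ratio at melting is close to 0.15 [2], although it can vary along the coexistence line [3].

Sarkar, Jana and Bagchi [4] simulated Lennard-Jones (LJ) solids with 5% size dispersity at one pressure. They divided the particles into two classes and found the larger ratio in the small class, in both two and three dimensions. They gave no law for the dependence on diameter. They suggested self-consistent phonon (SCP) theory [5,6] as a route to an explanation.

It is qualitatively understood that crowded atoms vibrate less [7]. The closest quantitative theory is Mannheim's [8], which gives the amplitude of an impurity in a harmonic crystal when the force constants of its own bonds are changed by a prescribed amount. A change of diameter also displaces the surrounding lattice, and so alters every force constant, with either sign. Near melting the altered amplitudes feed back on the force constants. The static displacements are known for bond-length mismatch [9] and for athermal polydisperse crystals [10]. We know of no earlier result that controls relaxation and thermal feedback together and establishes the sign of the size dependence.

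In the present study we obtain that sign, with explicit bounds. Sec. 1 defines the model. Sec. 2 contains the results and their derivations, and Sec. 3 states the conclusions and their limits.

## 1. Model and theoretical details

We consider defect-free triangular ($d=2$, $z=6$) and fcc ($d=3$, $z=12$) crystals with nearest-neighbour bonds. The diameters $\sigma_i=\bar\sigma(1+\zeta_i)$ are fixed on their sites. The unit of length is $2^{1/6}\bar\sigma$, the unit of energy is the LJ well depth, and $k_B=1$.

A bond $b=(i,j)$ with direction $e_b$ has extension $(Bu)_b=e_b\cdot(u_j-u_i)$. Except in Sec. 2.4.1 we use the *bond model*

$$U=\sum_b V(x_b),\qquad x_b=\bar x+(Bu)_b-\tfrac12(\zeta_i+\zeta_j). \tag{1}$$

Here $V$ is fully anharmonic, but the bond length is linearized in the displacements. This is the leading approximation for a steep potential.

The LJ potential is $v=(1+x)^{-12}-2(1+x)^{-6}$, and it has no Gaussian average. In SCP theory we represent it by

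$$V=F\left(\frac{e^{-\alpha_1x}}{\alpha_1}-\frac{e^{-\alpha_2x}}{\alpha_2}\right),\qquad \alpha_{1,2}=\frac{21\pm\sqrt{161}}2,\qquad F=\frac{72}{\sqrt{161}}. \tag{2}$$

This has the same first four derivatives at $x=0$ as $v$, namely $0,\ 72,\ -1512,\ 26712$.

We use two Lindemann ratios,

$$L_i^2=\langle|u_i-\langle u_i\rangle|^2\rangle,\qquad \ell_i^2=\frac{d^2T}{\langle\nabla_i^2U\rangle}.$$

The first is that of Ref. [4]. The second is the amplitude of an Einstein oscillator, and it remains finite in two dimensions. We show below that in SCP theory it equals the displacement relative to the cage.

The *size exponents* are

$$\nu=-\frac{\partial\ln L_i}{\partial\zeta_i},\qquad \nu_E=-\frac{\partial\ln\ell_i}{\partial\zeta_i}\qquad\text{at }\zeta=0.$$

Let the diameters be independent and Gaussian with dispersity $\delta$. The other particles then average out at first order, so that

$$L(\sigma)=\bar L\left(1-\nu\frac{\sigma-\bar\sigma}{\bar\sigma}\right),\qquad \frac{L_{\rm small}}{L_{\rm big}}=1+\sqrt{8/\pi}\,\nu\delta \tag{3}$$

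to first order in $\delta$. The same holds for $\ell$ with $\nu_E$. The lattice is infinite unless stated otherwise.

Let $D(q)$ be the Fourier transform of $B^TB$, and let $\Delta(q)={\rm tr}\,D(q)$. We use two classical Brillouin-zone averages of the fcc lattice:

$$g=\tfrac13\langle{\rm tr}\,D^{-1}\rangle\simeq0.420\ \ [11],\qquad \langle1/\Delta\rangle=1.34466\ldots/12\ \ [12].$$

Only $0.419\le g\le0.421$ is needed.

## 2. Result and discussion

### 2.1. Elastic relaxation around one particle

Let $\Pi=B(B^TB)^{-1}B^T$ be the orthogonal projector onto bond extensions that come from displacements. Then $Q=1-\Pi$ projects onto self-stresses, which are bond tensions that exert no net force on any particle. Counting degrees of freedom gives $\Pi_{bb}=p=2d/z$.

Call the $z$ bonds at site 0 the *star*, and let $s$ be its indicator. When particle 0 is enlarged, the overlap left after harmonic relaxation is proportional to $t=Qs$. By symmetry $t$ has a single value $\chi$ on the star. Hence $\|t\|^2=z\chi$ and $\|\Pi s\|^2=z(1-\chi)$.

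**Lemma 1.** *We have $4/7\le\chi\le5/7$ in 2D and $30/41\le\chi\le4/5$ in 3D.*

*Proof.* Define the wheel $\omega_i$ to be $1$ on the bonds at $i$. On the bonds joining two neighbours of $i$, let it be $-1$ in 2D and $-1/2$ in 3D. It is a self-stress.

Take $\Omega=\omega_0+y\sum_{j\sim0}\omega_j$. Counting shared bonds gives:

| | $\Vert\omega_i\Vert^2$ | $\langle\omega_i,\omega_j\rangle$ for 1st, 2nd, 3rd neighbours | $\langle s,\Omega\rangle$ | $\Vert\Omega\Vert^2$ |
|---|---|---|---|---|
| 2D | 12 | $-3,\ 1,\ 0$ | $6(1-y)$ | $12-36y+48y^2$ |
| 3D | 18 | $-5/2,\ 1,\ 1/4$ | $12(1-y)$ | $18-60y+132y^2$ |

Since $z\chi\ge\langle s,\Omega\rangle^2/\|\Omega\|^2$, the choices $y=1/5$ and $y=2/17$ give the lower bounds.

Also $z\chi\le\|s-Bu\|^2$ for every $u$. Moving only the first shell outwards by $y$ gives $6(1-y)^2+15y^2$ in 2D and $12(1-y)^2+48y^2$ in 3D. Minimizing over $y$ gives the upper bounds. ∎

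Thermal feedback is governed by the matrix $M_{bb'}=\Pi_{bb'}^2$.

**Lemma 2.** *$M=m+R$ with $\|R\|\le h$, where $m=(3p-1)/2$ and $h=(1-p)/2$.*

*Proof.* The entries of $M$ are non-negative and each row sums to $p$, so $M\le p$. The matrix with entries $Q_{bb'}^2$ is positive semidefinite by the Schur product theorem. It equals $M-(2p-1)$, so $M\ge2p-1$. ∎

### 2.2. Size dependent Lindemann ratio up to melting

#### 2.2.1. Response of the self-consistent phonons

Let $\Phi_n(x,c)$ be the average of the $n$th derivative of $V$ over a Gaussian of mean $x$ and variance $c$. Then $\partial_c\Phi_n=\Phi_{n+2}/2$. Stationarity of the Gibbs–Bogoliubov free energy over all Gaussian states gives the SCP equations [6],

$$B^T\Phi_1=0,\qquad K_b=\Phi_2(\langle x_b\rangle,c_b),\qquad c_b=T\,[B(B^TKB)^{-1}B^T]_{bb}. \tag{4}$$

The displacement covariance is $T(B^TKB)^{-1}$. In the monodisperse crystal $K_b=k$ and $c_b=c=Tp/k$. Define

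$$\gamma=-\frac{\Phi_3}{k},\qquad p\lambda=\frac{c\,\Phi_4}{2k},\qquad p\eta=\frac c2\left(\gamma^2-\frac{\Phi_4}k\right).$$

We assume $k>0$, $\gamma>0$, $\lambda\ge0$ and $p\eta<1$. The isothermal modulus of a bond is $k(1-p\eta)/(1+p\lambda)$, so $p\eta=1$ is the SCP spinodal.

Now set $\zeta_0=\zeta$ and linearize. Write

$$\delta K_b=\tfrac12k\gamma\zeta\,\kappa_b,\qquad \delta\langle x_b\rangle=-\tfrac12\zeta\,o_b .$$

Equation (1) requires $Qo=t$. The three equations (4), taken from last to first, give

$$\delta c=-\frac{T\gamma\zeta}{2k}M\kappa,\qquad o=(1+\lambda M)\kappa,\qquad \Pi\,[o-(\lambda+\eta)M\kappa]=0 .$$

Therefore

$$Q(1+\lambda M)\kappa=t,\qquad \Pi(1-\eta M)\kappa=0. \tag{5}$$

Put

$$q_1=\frac{\lambda h}{1+\lambda m}<1,\qquad q_2=\frac{|\eta|h}{1-\eta m},\qquad \kappa^0=\frac t{1+\lambda m}.$$

By Lemma 2, Eq. (5) is equivalent to

$$X:=Q\kappa-\kappa^0=-\frac{\lambda\,QR\kappa}{1+\lambda m},\qquad Z:=\Pi\kappa=\frac{\eta\,\Pi R\kappa}{1-\eta m}. \tag{6}$$

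For $q_2<1$ this is a contraction. Its solution is unique, and so has the point symmetry of site 0. In particular $\kappa$ has one value $\kappa_*$ on the star. Since $\|QR\kappa\|^2+\|\Pi R\kappa\|^2\le h^2\|\kappa\|^2$,

$$\frac{\|X\|^2}{q_1^2}+\frac{\|Z\|^2}{q_2^2}\le\|\kappa\|^2. \tag{7}$$

A term with $q_i=0$ is omitted.

Let $v_{b\alpha}$ be the relative displacement across bond $b$ caused by a unit force along axis $\alpha$ at site 0, in the lattice of unit springs. Put $w_b=\sum_\alpha(e_b\cdot v_{b\alpha})^2$. Differentiating $\ell_0^2=d^2T/\sum_{\rm star}K_b$ and $L_0^2=T\,{\rm tr}(B^TKB)^{-1}_{00}$ gives

$$\nu_E=\frac\gamma4\kappa_*,\qquad \nu=\frac\gamma4\,\frac{\sum_bw_b\kappa_b}{\sum_bw_b}. \tag{8}$$

Symmetry and force balance at site 0 give $w_b=(d/z)^2$ on the star. In 3D, $\sum_bw_b=3g$, of which the star carries $3/4$.

The cage-relative displacement is $u_0-(d/z)\sum_{j\sim0}e_{0j}(e_{0j}\cdot u_j)$. Its fluctuation is $-d/(zK_*)$ times the harmonic force on particle 0, where $K_*$ is the stiffness of a star bond. That force has variance $TzK_*$. Hence the cage-relative variance is exactly $\ell_0^2$.

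#### 2.2.2. Bounds on the size exponents

**Theorem 1 (SCP theory).**

*(a) In 2D and 3D, suppose that $q_2^2<\chi$. Then*

$$\Gamma^2:=q_1^2+(1-q_1^2)\frac{(1-\chi)\,q_2^2}{\chi\,(1-q_2^2)}<1$$

*and*

$$0<\frac{\gamma\chi(1-\Gamma)}{4(1+\lambda m)(1-q_1^2)}\le\nu_E\le\frac{\gamma\chi(1+\Gamma)}{4(1+\lambda m)(1-q_1^2)}.$$

*(b) In 3D, let $\hat q_i\ge q_i$ with $1>\hat q_1\ge\hat q_2$, and suppose that*

$$C:=\min\left\{\frac{\sqrt\chi\,(1-\hat q_1^2)}{\sqrt{1-\hat q_2^2}},\ \ \sqrt{\chi(1-\hat q_2^2)}-\hat q_2\sqrt{1-\chi}\right\}>0.$$

*Then, with $\beta=1/(4g)\simeq0.596$,*

$$\left|\frac\nu{\nu_E}-\beta\right|\le(1-\beta)\frac{\sqrt{1-C^2}}C.$$

*Proof of (a).* Insert $\|\kappa\|^2=\|\kappa^0+X\|^2+\|Z\|^2$ into (7) and complete the square:

$$\frac{1-q_1^2}{q_1^2}\left\|Q\kappa-\frac{\kappa^0}{1-q_1^2}\right\|^2+\frac{1-q_2^2}{q_2^2}\|Z\|^2\le\frac{\|\kappa^0\|^2}{1-q_1^2}.$$

We have $z\kappa_*=\langle t,Q\kappa\rangle+\langle\Pi s,Z\rangle$. At the centre of this ellipsoid the right side equals $z\chi/[(1+\lambda m)(1-q_1^2)]$. By the Cauchy–Schwarz inequality it deviates from that value by a fraction at most $\Gamma$. Finally,

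$$1-\Gamma^2=\frac{(1-q_1^2)(\chi-q_2^2)}{\chi(1-q_2^2)}>0 .$$

Equation (8) completes the proof. ∎

*Proof of (b).* Let $\varphi$ be the angle between $\kappa$ and $s$. Rescale $\kappa$ and $\kappa^0$ together so that $\|\kappa\|=1$. Write $Q\kappa=\kappa_\parallel t/\|t\|+X_\perp$ with $X_\perp\perp t$.

By (7), $\|\kappa-\kappa^0\|<1$, and hence $\kappa_\parallel>0$. Also $\|Z\|=\hat q_2\tau$ for some $\tau\in[0,1]$, and $\|X_\perp\|^2\le\hat q_1^2(1-\tau^2)$. Thus

$$\kappa_\parallel^2\ge(1-\hat q_1^2)+(\hat q_1^2-\hat q_2^2)\tau^2 .$$

The Cauchy–Schwarz inequality now gives

$$\cos\varphi\ \ge\ \sqrt\chi\,\kappa_\parallel-\sqrt{1-\chi}\,\hat q_2\tau\ \ge\ \sqrt\chi\;\frac{1-\hat q_1^2+(\hat q_1^2-\hat q_2^2)\tau}{\sqrt{1-\hat q_2^2}}-\sqrt{1-\chi}\,\hat q_2\tau .$$

The last expression is affine in $\tau$. Its values at $\tau=0$ and $\tau=1$ are the two entries of $C$, so $\cos\varphi\ge C$.

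The part of $\kappa$ off the star has norm $\sqrt{12}\,\kappa_*\tan\varphi$. Every fcc bond has at least 12 images under the cubic group of site 0. Hence $|\kappa_b|\le\kappa_*\tan\varphi$ off the star. In (8) the star has weight $\beta$, and the other bonds have non-negative weights that sum to $1-\beta$. The claim follows. ∎

The central value $\nu=\beta\nu_E$ is what Mannheim's formula gives if only the star bonds change. Part (b) bounds the effect of all the other bonds.

#### 2.2.3. Application to the Lennard-Jones-like solid

**Corollary.** *Consider the potential (2) in SCP theory at any non-negative pressure.*

*(i) In 2D and 3D, $\nu_E>0$ whenever the r.m.s. bond fluctuation satisfies $\sqrt c\le0.16$.*

*(ii) In 3D, $\nu>0$ whenever $\bar L\le0.2$.*

*Proof.* Let $f=-\Phi_1\ge0$ be the bond force, and let $Y>0$ be the magnitude of its attractive part. Then $k=\alpha_1f+(\alpha_1-\alpha_2)Y$. The potential (2) obeys $\Phi_{n+2}=-21\Phi_{n+1}-70\Phi_n$. Therefore

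$$\gamma=21-70f/k\in(\alpha_1,21],\qquad \Phi_4/k=21\gamma-70,$$

and so

$$0<p\lambda\le185.5\,c,\qquad 0<p\eta=\tfrac c2(\gamma-\alpha_1)(\gamma-\alpha_2)\le35\,c .$$

We have $q_2=p\eta/(4-3p\eta)$ in 2D and $q_2=p\eta/(2-p\eta)$ in 3D. By Lemma 1, $q_2^2<\chi$ in both dimensions when $p\eta\le0.92$. This proves (i).

In 3D, $c=\bar L^2/(6g)\le0.01592$. Hence $q_1=p\lambda/(2+p\lambda)<0.6$ and $q_2<0.39$. With $\chi\ge30/41$ this gives $C>0.585$. Therefore $\nu/\nu_E\ge0.5938-0.4062\times1.387>0$. ∎

Consider the melting states of Ref. [4], at $P^*=10$. To leading order in the bond model, $f=2dP^*/(z\rho)$, where $\rho$ is the reduced density at unit spacing. The quantity $Y$ then solves

$$Y=F\left(\frac{f+Y}F\right)^{\alpha_2/\alpha_1}e^{-\alpha_2(\alpha_1-\alpha_2)c/2},\qquad c=Tp/k .$$

Substitution in Theorem 1 gives:

| | $T^*$ | $f$ | $Y$ | $k$ | $\gamma$ | $q_1$ | $q_2$ | $\nu_E$ |
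|---|---|---|---|---|---|---|---|---|
| 2D | 1.10 | 7.27 | 6.41 | 204 | 18.5 | 0.100 | 0.011 | 1.67 to 2.58 |
| 3D | 1.38 | 5.00 | 5.96 | 160 | 18.8 | 0.260 | 0.032 | 2.01 to 3.77 |

In 3D, $C\simeq0.80$ and $\nu>0.57$. The model gives $\bar L\simeq0.10$ at this state. Both this value and the empirical 0.15 lie well inside the range of the Corollary.

At $\delta=0.05$, Eq. (3) makes the cage amplitude of the small class larger by 13–21% in 2D and by 16–30% in 3D. The full 3D amplitude is larger by at least 4.5%.

### 2.3. Dependence on system size in two dimensions

In 2D the mean square displacement diverges with the particle number $N$ [13], which is why cage-relative measures are used [14]. The part that depends on diameter does not diverge.

**Theorem 2 (SCP theory).** *On an $n\times n$ periodic triangular lattice with $N=n^2$, at a state with $q_2<1$,*

$$\bar L^2=\frac Tk\left(\frac{4\sqrt3}{9\pi}\ln N+O(1)\right),\qquad \frac{\partial L_i^2}{\partial\zeta_i}=O(1),\qquad \nu=O(1/\ln N).$$

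*Proof.* At small $q$ the eigenvalues of $D$ are $9q^2/8$ and $3q^2/8$, and the area per site is $\sqrt3/2$. Summing ${\rm tr}\,D^{-1}$ over $q\ne0$ gives the first formula.

Lemma 2 and Eq. (6) hold with $p$ replaced by $p(1-1/N)$. Hence $\|\kappa\|\le\|\kappa^0\|/(1-\max_i q_i)=O(1)$.

The Fourier transform of $e_b\cdot v_{b\alpha}$ is $O(1/|q|)$. By the Hausdorff–Young inequality,

$$\sum_bw_b^2\le{\rm const}\times\Big(\frac1N\sum_{q\ne0}|q|^{-4/3}\Big)^3=O(1).$$

Therefore $\partial L_0^2/\partial\zeta_0=-(T\gamma/2k)\langle w,\kappa\rangle=O(1)$. ∎

Within this theory, the relative difference between $L_{\rm small}$ and $L_{\rm big}$ in 2D is thus a finite-size effect. Between the two sizes compared in Ref. [4], $N=2500$ and $6400$, $\ln N$ changes by only 12%, so the drift is easily missed.

### 2.4. Results without the self-consistent approximation

#### 2.4.1. The Lennard-Jones potential at low temperature

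Here we use the LJ potential itself, with exact distances and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$.

**Theorem 3.** *Consider the nearest-neighbour LJ crystal at zero pressure, in the classical low-temperature limit (harmonic vibrations about the relaxed lattice). Then*

$$\nu_E=\tfrac14\,[(22-d)\chi-2].$$

*This lies in $[2.35,3.08]$ in 2D and in $[2.97,3.30]$ in 3D. Moreover, $\nu>0.26$ in 3D.*

*Proof.* The static displacement is $\zeta y/2$, where $By=\Pi s$. Let $n_b$ be the part of $y_j-y_i$ transverse to $e_b$. A bond with pair potential $\phi(r)$ has stiffness matrix $\phi''ee^T+(\phi'/r)(I-ee^T)$. Its first-order change is $72\zeta/2$ times

$$(21t_b-2s_b)\,e_be_b^T-t_b(I-e_be_b^T)+e_bn_b^T+n_be_b^T. \tag{9}$$

Taking the trace on the star gives $\nu_E$.

Now let $d=3$ and $w_b^\perp=\sum_\alpha|v_{b\alpha}|^2-w_b$. Equation (9) gives $\nu=J/(12g)$, where

$$J\ge\sum_b\left[(21t_b-2s_b)w_b-t_bw_b^\perp-2|n_b|\sqrt{w_bw_b^\perp}\right]. \tag{10}$$

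We bound the ingredients in turn.

*A Korn inequality.* The fcc bonds partition into translates of one regular tetrahedron. On each tetrahedron $u$ is affine, with a gradient $A$ whose symmetric part is $E$. The six bonds give

$$\sum|Ae|^2=2|A|^2,\qquad \sum(e\cdot Ae)^2\ge|E|^2/2 .$$

For a Fourier mode $A$ has rank one, so $|E|^2\ge|A|^2/2$. Hence

$$\sum_b|u_j-u_i|^2\le8\|Bu\|^2,\qquad\text{that is,}\qquad D\ge\Delta/8. \tag{11}$$

*Transverse response.* The eigenvalues $\mu$ of $D/\Delta$ sum to 1, so by (11) they lie in $[1/8,3/4]$. On this interval $\mu^{-2}\le\frac{28}3\mu^{-1}-\frac{32}3$. Therefore

$$\sum_bw_b^\perp=\langle\Delta\,{\rm tr}\,D^{-2}\rangle-3g\le25g-32\langle1/\Delta\rangle\le6.94 .$$

*Overlaps.* Put $\xi=1-\chi\in[1/5,11/41]$. The first shell moves radially by $\xi$, so $t_b=-\xi$ on the 24 bonds within that shell. The remaining bonds off the star have $\sum t_b^2=12\xi(1-3\xi)\le12\times0.08$. Each has at least 12 images. Thus $|t_b|\le0.283$ everywhere off the star.

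*Rotations.* Write $y=y^0+y'$, where $y^0$ moves only the first shell, radially by $1/5$. Then $\langle By^0,By\rangle=\|By^0\|^2=12/5$, so $\|By'\|^2=12\xi-12/5\le0.82$. By (11), the transverse parts of $y'$ have squared sum at most $7\times0.82$.

Bonds on the $\langle110\rangle$ axes through site 0, including the star, have $n_b=0$ by symmetry. Every other bond has at least 24 images. Hence

$$|n_b|\le\tfrac15+\sqrt{7\times0.82/24}<0.69 .$$

*Conclusion.* Off the star, $\sum w_b=3g-3/4\le0.513$. Let $W$ be the sum of $w_b^\perp$ off the star. Then (10) gives

$$J\ge\tfrac34(21\chi-2)-21(0.283)(0.513)-\chi(6.94-W)-0.283\,W-1.38\sqrt{0.513\,W}.$$

With $\chi\ge30/41$, this yields

$$J\ge1.897+0.448\,W-0.989\sqrt W>1.35 .$$

Therefore $\nu>0.26$. ∎

In the same limit the bond model gives $\nu_E=21\chi/4$. The geometric terms that it omits thus lower $\nu_E$ by about 20% here, and they do not change its sign.

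#### 2.4.2. Every temperature and every polydispersity

At high pressure the repulsion dominates. A steep repulsion $(1+x)^{-\alpha}$ becomes $e^{-\alpha x}$ in the bond model.

**Theorem 4.** *Let $V=V_0e^{-\alpha x}$ in the model (1), with $V_0,\alpha>0$, in a periodic box large enough to contain a wheel. In the exact Gibbs state, in 2D and 3D, for every $T>0$ and every assignment of diameters,*

$$0<-\frac{\partial\ln\ell_i}{\partial\zeta_i}<\frac\alpha4 .$$

*Consequently, for independent diameters with any distribution, the mean of $\ell_i$ given $\sigma_i=\sigma$ is strictly decreasing in $\sigma$.*

*Proof.* Fix the centre of mass. Then $B$ is injective and $\sum_b(Bu)_b=0$, so $U$ is strictly convex and confining.

Take $i=0$, and put $V_b=V(x_b)$ and $U_0=\sum_bs_bV_b$. We have $\nabla_0^2U=\alpha^2U_0$ and $\partial U/\partial\zeta_0=\partial U_0/\partial\zeta_0=\alpha U_0/2$. Hence

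$$-\frac{\partial\ln\ell_0}{\partial\zeta_0}=\frac\alpha4\left(1-\frac{{\rm Var}\,U_0}{T\langle U_0\rangle}\right). \tag{12}$$

The upper bound follows at once.

For the lower bound we use the Brascamp–Lieb inequality [15]. It states that, when $\nabla^2U>0$,

$${\rm Var}\,G\le T\langle\nabla G\cdot(\nabla^2U)^{-1}\nabla G\rangle .$$

Let $\tilde B={\rm diag}(\sqrt{V_b})\,B$ and $\tilde s_b=\sqrt{V_b}\,s_b$. Then

$$\nabla^2U=\alpha^2\tilde B^T\tilde B,\qquad \nabla U_0=-\alpha\tilde B^T\tilde s,\qquad \|\tilde s\|^2=U_0 .$$

Thus ${\rm Var}\,U_0\le T\langle\|\tilde\Pi\tilde s\|^2\rangle$, where $\tilde\Pi$ projects onto the range of $\tilde B$.

The vector with entries $\omega_{0,b}/\sqrt{V_b}$ is orthogonal to that range, because the wheel is a self-stress. Its scalar product with $\tilde s$ is $z$. Therefore

$$\langle U_0\rangle-\frac{{\rm Var}\,U_0}T\ \ge\ \left\langle\frac{z^2}{\sum_b\omega_{0,b}^2/V_b}\right\rangle>0 .$$

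With (12) this proves the lower bound. The last statement follows by averaging over the other diameters. ∎

The proof also applies at constant positive pressure. In that case $\bar x$ is one more variable, and the pressure adds a term linear in it. The wheel remains orthogonal to the enlarged range because its entries sum to zero.

## 3. Conclusion

A lattice that supports self-stress cannot relax away a change in one particle's diameter. In the fcc crystal 73–80% of the overlap survives harmonic relaxation. This residual overlap stiffens the cage of a big particle and softens that of a small one. We have established the following consequences.

(1) In SCP theory of the LJ-like fcc solid, the Lindemann ratio decreases with diameter for all states with $\bar L\le0.2$. Its exponent obeys the explicit bounds of Theorem 1. The mean over sizes is unchanged at first order in $\delta$, so the averaged criterion can hold while the size-resolved one fails.

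(2) In 2D the relative size dependence of the usual ratio is $O(1/\ln N)$, while that of the cage ratio stays finite.

(3) For the nearest-neighbour LJ crystal at low temperature, the effect holds with exact geometry.

(4) For exponential repulsion in the bond model, the Einstein ratio decreases strictly with diameter at every temperature and every polydispersity, with no further approximation.

These results have limits. Items (1) and (2) are derivations within SCP theory for the bond model, and items (1)–(3) are first order in $\delta$. We have not proved the effect for the exact full-range LJ solid at melting. We have not determined the sign of the bounded 2D coefficient in Theorem 2. Defects, and the segregation reported in Ref. [4], lie outside the model.
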